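# Failure of the Benjamini–Hochberg procedure for two-sided tests under exchangeable dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equicorrelated Normal test statistics arise whenever several treatments are compared with a common control. In this model, the Benjamini–Hochberg procedure controls the false discovery rate for one-sided tests, and it has long been believed to do so for two-sided tests. Recent counterexamples for general correlation matrices rely on unequal correlations. We show that control fails under equicorrelation as well. The two-sided $p$-values are exchangeable within clusters of equal means, so that the procedure is governed by a few block averages. Two clusters suffice to exceed any nominal level $\alpha\le 0.1$ when the common correlation is small. For every fixed correlation $r\in(0,1)$, we further prove that the largest false discovery rate over all dimensions and mean vectors is asymptotic to $C(r)\,\alpha\sqrt{\log(1/\alpha)}$ as $\alpha\to0$, with an explicit constant $C(r)>0$. The results are applied to comparisons with a control in the one-way layout.

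## 1. Introduction

The procedure of Benjamini and Hochberg [2], henceforth BH, is the standard way of controlling the false discovery rate (FDR). It is valid for independent $p$-values and under a form of positive dependence [3]. The latter covers one-sided Normal tests with nonnegative correlations, but generally not the two-sided tests that prevail in practice.

For example, suppose that $d$ treatments are compared with one control [5]. Because all comparisons involve the control mean, the test statistics are equicorrelated, with correlation $1/2$ when the groups have the same size. This is arguably the simplest dependent testing problem. Reiner-Benaim [10] studied two-sided tests with correlated Normal statistics through analysis and simulation, and concluded that BH respects its level. This conclusion became a conjecture for arbitrary correlation matrices; see [1].

The general conjecture was disproved by Dobriban [4], who found a factor model with unequal loadings in which the FDR exceeds $\alpha=0.01$. Lei [8] then showed that if the loadings of a one-factor model can be chosen freely, the worst-case ratio $\mathrm{FDR}/\alpha$ is of order $\sqrt{\log(1/\alpha)}$. Positive results for the case where all null hypotheses are true appear in [11, 12]. To our knowledge, the equicorrelated case has remained open. There, the loadings cannot be tuned, and only the means are free.

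This article settles that case in the negative. Theorem 1 gives a counterexample at every level $\alpha\le0.1$, with a single nonzero value of the mean. Theorem 2 determines the worst-case FDR to first order as $\alpha\to0$, including the constant, for each correlation in $(0,1)$.

Our approach resembles an idea of Perreault, Duchesne and Nešlehová [9]: when a distribution is invariant under permutations within clusters, a high-dimensional quantity can be reduced to its block averages. They average rank correlations in order to estimate them. We average rejection indicators, which reduces the FDR to a one-dimensional integral. For the upper bound, we merge an arbitrary mean vector into few clusters at negligible cost.

Two ingredients are borrowed. The description of the BH threshold as a crossing point, given a common factor, comes from [6, 7] and is also used in [4]. The idea of steering the threshold to where the null statistics are most inflated comes from [8].

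Section 2 describes the model and its block structure. Section 3 treats conventional levels, and Section 4 the worst case. Comparisons with a control are discussed in Section 5, and Section 6 concludes. Proofs are given in the Appendix.

## 2. Partial exchangeability of two-sided $p$-values

Let $\varphi$ and $\Phi$ be the standard Normal density and distribution function, and set $\bar\Phi=1-\Phi$. Throughout, $\mathbf X=(X_1,\dots,X_d)$ is Normal with mean $\boldsymbol\mu$, unit variances and common correlation $r\in(0,1)$. Writing $\rho=\sqrt r$ and $\sigma=\sqrt{1-r}$, one has
$$
X_i=\mu_i+\rho W+\sigma Z_i, \tag{1}
$$
where $W,Z_1,\dots,Z_d$ are independent standard Normal variables. The hypothesis $\mu_i=0$ is tested with the $p$-value $p_i=2\bar\Phi(|X_i|)$.

Given $\alpha\in(0,1)$, let $R$ be the largest $j$ such that at least $j$ of the $p$-values are at most $\alpha j/d$. BH rejects the $R$ hypotheses with $p_i\le\alpha R/d$. If $V$ of them are true, the false discovery proportion is $\mathrm{FDP}=V/\max(R,1)$, and $\mathrm{FDR}=\mathrm E(\mathrm{FDP})$.

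The copula of $\mathbf X$ is fully exchangeable, but that of the $p$-values need not be, because the effect of taking absolute values depends on the means. Partition $\{1,\dots,d\}$ into clusters $\mathcal G_0,\dots,\mathcal G_K$ on which the means are constant, say $\nu_0=0$ and $\nu_1,\dots,\nu_K\neq0$. The $p$-values are exchangeable within clusters, so this partition satisfies the Partial Exchangeability Assumption of [9].

BH depends on the data only through the block averages
$$
\hat G_k(z)=\frac1{|\mathcal G_k|}\sum_{i\in\mathcal G_k}\mathbf 1(|X_i|\ge z),\qquad z\ge0 .
$$
Given $W=w$, the mean of $\hat G_k(z)$ is $2\bar\Phi(z)\lambda(z,\nu_k+\rho w)$, where
$$
\lambda(z,a)=\frac{\Pr(|a+\sigma Z_1|\ge z)}{2\bar\Phi(z)} .
$$
For cluster proportions $\pi_0,\dots,\pi_K$, define
$$
\Psi_k(z,w)=\alpha\pi_k\lambda(z,\nu_k+\rho w),\qquad \Psi=\Psi_0+\dots+\Psi_K .
$$
In high dimensions, BH stops near the first $z$ at which $\Psi$ crosses $1$, and $\Psi_k$ is then the share of the rejections that fall in $\mathcal G_k$. The next result records the two consequences that we need.

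**Proposition 1.** *Fix $\alpha$, $r$ and $\nu_1,\dots,\nu_K$, and suppose that $|\mathcal G_k|/d\to\pi_k>0$ for every $k$ as $d\to\infty$. Let $w\in\mathbb R$ and $z_1>0$ be such that $\Psi(z_1,w)>1$, and set $\ell(w)=\liminf_{d\to\infty}\mathrm E(\mathrm{FDP}\mid W=w)$. Then the following statements hold.*

*(i) One has $\ell(w)\ge1-\sup_{z\le z_1}\sum_{k\ge1}\Psi_k(z,w)$.*

*(ii) If $0\le z_2<z_1$ and $\sup_{z\le z_2}\Psi(z,w)<1$, then $\ell(w)\ge\inf_{z_2\le z\le z_1}\Psi_0(z,w)$.*

By Fatou's lemma, $\liminf_d\mathrm{FDR}\ge\int\ell(w)\varphi(w)\,\mathrm dw$.

**Remark 1.** If all means are equal, then $\mathrm{FDR}\le\alpha$. This is trivial when the common mean is nonzero. When it is zero, it follows from the Simes inequality of [11], because $(|X_1|,\dots,|X_d|)$ is then multivariate totally positive of order two. A counterexample thus requires at least two clusters.

## 3. Failure at conventional levels

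Two clusters turn out to be enough.

**Theorem 1.** *Let $\alpha\in(0,0.1]$, and set*
$$
\varepsilon=\alpha^8,\qquad c=\log\{2/(\alpha\varepsilon)\},\qquad M=15c .
$$
*There exists $r_0>0$ such that the following holds for every $r\in(0,r_0)$. If $\lceil\varepsilon d\rceil$ of the means equal $M\sqrt r$ and the others are zero, then for all sufficiently large $d$,*
$$
\mathrm{FDR}>\alpha\,(1+\varepsilon/4).
$$

The mechanism can be described informally as follows. When $r$ is small, $\lambda(s/\rho,\rho u)$ is close to
$$
\Lambda(s,u)=\cosh(su)\,e^{-s^2/2}.
$$
The threshold is then near $s(W)/\rho$, where $s(w)\approx c/(M+w)$, and the FDR is near $\alpha(1-\varepsilon)\,\mathrm E\Lambda\{s(W),W\}$.

For a constant $s$, one has $\mathrm E\Lambda(s,W)=1$. For small $s$, however, $\Lambda(s,w)\approx1+s^2(w^2-1)/2$, so convexity of $s(w)^2$ pushes the expectation above $1$. This gain is of polynomial order in $1/c$, whereas the loss $\varepsilon$ is exponentially small in $c$. The null statistics also affect the threshold, and they do so in the conservative direction. The restriction $\alpha\le0.1$ keeps their effect below the gain.

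**Remark 2.** The constants in Theorem 1 were chosen so that the proof can be checked by hand. The excess that it certifies is very small, and the dimension required is very large.

## 4. The worst-case false discovery rate

With more clusters, the FDR can exceed $\alpha$ by an arbitrarily large factor, whatever the correlation. Let $\mathrm{FDR}^*(\alpha,r)$ be the supremum of the FDR in model (1) over all $d\ge1$ and all $\boldsymbol\mu\in\mathbb R^d$. Define
$$
\theta=\frac{1+r}{\sqrt{3+r}},\qquad C(r)=\frac{1-\theta}{2\sqrt{\pi(1-r)}} .
$$
Note that $\theta<1$, and hence $C(r)>0$, for all $r\in(0,1)$.

**Theorem 2.** *For every $r\in(0,1)$,*
$$
\lim_{\alpha\to0}\frac{\mathrm{FDR}^*(\alpha,r)}{\alpha\sqrt{\log(1/\alpha)}}=C(r).
$$

To see where the constant comes from, set $L=\sqrt{2\log(1/\alpha)}$. Given $W=w$, the null statistics are most inflated at the threshold $|w|/\rho$. Each unit length of values $w\in(-L,L)$ at which BH selects this threshold contributes about $\alpha/(2\sigma\sqrt{2\pi})$ to the FDR. The proof shows that the means can enforce this selection on an interval of length $(1-\theta)L$, and on no set of larger measure, to first order.

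**Remark 3.** Theorem 2 rules out any correction of the level by a constant factor, even one that depends on $r$. It also gives the correction that is needed. For a target level $q\to0$, the largest nominal level that guarantees $\mathrm{FDR}\le q$ is asymptotic to $q/\{C(r)\sqrt{\log(1/q)}\}$.

**Remark 4.** As $r\to0$, $C(r)$ tends to $(1-1/\sqrt3)/(2\sqrt\pi)\approx0.119$, although BH is valid when $r=0$. The limits in $\alpha$ and $r$ therefore do not commute.

## 5. Application to comparisons with a control

Consider independent Normal samples with a common variance $\tau^2$. There is a control sample of size $n_0$, and there are $d$ treatment samples of size $n$. The statistics
$$
X_i=\frac{\bar Y_i-\bar Y_0}{\tau\sqrt{1/n+1/n_0}}
$$
follow model (1) with $r=n/(n+n_0)$, and their means are arbitrary.

**Corollary 1.** *Suppose that BH is applied to the two-sided comparisons of the treatments with the control.*

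*(i) For every $\alpha\le0.1$ and every sufficiently large ratio $n_0/n$, there exist $d$ and treatment effects for which $\mathrm{FDR}>\alpha$.*

*(ii) If $n_0=n$, the supremum of the FDR over $d$ and the treatment effects is asymptotic to $C(1/2)\,\alpha\sqrt{\log(1/\alpha)}$ as $\alpha\to0$, where $C(1/2)\approx0.079$. In particular, it exceeds $\alpha$ for all sufficiently small $\alpha$.*

*(iii) Both violations persist for $t$ tests based on the pooled variance, provided that the samples are large enough.*

## 6. Conclusion

We have shown that exchangeable dependence does not make BH valid for two-sided Normal tests. Control fails at every level up to $0.1$ when the correlation is small, and for every correlation in $(0,1)$ when the level is small. In the latter regime, the worst case is now known to first order.

Some quantitative questions remain. Our results do not cover levels above $0.1$. They also do not determine the largest level at which control fails for a given correlation, such as $r=1/2$, or the smallest dimension in which it does.

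## Appendix A. Auxiliary results

**Proof of Proposition 1.** Condition on $W=w$. The statistics are then independent, and identically distributed within clusters. By the Glivenko–Cantelli theorem, and because $\bar\Phi$ is bounded away from zero on $[0,z_1]$,
$$
\sup_{z\le z_1}\left|\frac{\alpha|\mathcal G_k|\hat G_k(z)}{2d\,\bar\Phi(z)}-\Psi_k(z,w)\right|\to0 \tag{A.1}
$$
in probability, for each $k$.

Let $t=2\bar\Phi(z_1)$. As $\Psi(z_1,w)>1$, at least $dt/\alpha$ of the $p$-values are at most $t$ with probability tending to $1$. On this event, $\alpha R/d\ge t$. The threshold $\hat z$ defined by $2\bar\Phi(\hat z)=\alpha R/d$ then satisfies $\hat z\le z_1$.

The share of the rejections that fall in $\mathcal G_k$ is exactly the ratio in (A.1), evaluated at $\hat z$. These shares sum to $1$, and the share of $\mathcal G_0$ is the FDP. Consequently,
$$
\Psi(\hat z,w)=1+o_P(1),\qquad \mathrm{FDP}=\Psi_0(\hat z,w)+o_P(1).
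$$
Statement (i) follows. Under the assumption in (ii), the first relation forces $\hat z>z_2$ with probability tending to $1$, and the second one gives the claim. ∎

Below, $X$ is a standard Normal variable and $\varphi_\sigma$ is the $\mathcal N(0,\sigma^2)$ density. We use the standard bound
$$
\mathrm E(|X|-z\mid |X|\ge z)\le1,\qquad z\ge0. \tag{A.2}
$$

**Lemma A1.** *(i) For all $z\ge0$ and $w\in\mathbb R$,*
$$
\varphi(w)\lambda(z,\rho w)=\mathrm E\{\varphi_\sigma(w-\rho X)\mid |X|\ge z\}.
$$
*In particular, $\lambda(z,\rho w)\le e^{w^2/2}/\sigma$.*

*(ii) For every fixed $u$, $\lambda(s/\rho,\rho u)\to\Lambda(s,u)$ as $r\to0$, uniformly in $s\ge0$.*

**Proof.** Realize $X$ as $\rho W+\sigma Z_1$. Both sides in (i) are the conditional density of $W$ given $|X|\ge z$, because $W$ given $X$ is $\mathcal N(\rho X,\sigma^2)$.

As $r\to0$, the function $y\mapsto\varphi_\sigma(u-y)/\varphi(u)$ converges uniformly to the Lipschitz function $g(y)=e^{uy-y^2/2}$. Given $|X|\ge s/\rho$, the sign of $X$ is symmetric, and $\rho|X|-s$ has mean at most $\rho$ by (A.2). Hence (i) implies that $\lambda(s/\rho,\rho u)$ converges uniformly to $\{g(s)+g(-s)\}/2=\Lambda(s,u)$. ∎

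## Appendix B. Proofs

### B.1. Proof of Theorem 1

Set $w_0=c/3=M/45$ and $I=[0.064,0.069]$. Note that $\alpha=2^{1/9}e^{-c/9}$, and that $c$ takes its smallest value, $21.416\ldots$, at $\alpha=0.1$. For $s\in I$ and $|w|\le w_0$, define
$$
A(s,w)=\alpha(1-\varepsilon)\Lambda(s,w),\qquad B(s,w)=e^{s(M+w)-s^2/2-c},
$$
$$
y(s,w)=\frac{A(s,w)\tanh(s|w|)}{1-A(s,w)} .
$$

*Step 1: Preliminary bounds.* In this range, $s|w|\le0.023c$. The quantities $\alpha\cosh(0.023c)$ and $c\alpha\sinh(0.023c)/(0.023c)$ decrease in $c$, because $1/c+0.023<1/9$. At $\alpha=0.1$, they are at most $0.113$ and $2.23$, respectively. Since $y\le\alpha\sinh(s|w|)/(1-A)$, it follows that
$$
A\le0.113,\qquad y\le\frac{2.23}{0.887}\,\frac{s|w|}{c}\le2.61\,\frac{|w|}M\le0.058. \tag{B.1}
$$

*Step 2: The limiting threshold.* At $s=0.064$, one has $B\le e^{-0.018c}<0.7$, so that $A+B<1$. At $s=0.069$, one has $B\ge e^{0.012c-0.003}>1$. At any root of $A+B=1$ in $I$, $B\ge0.887$ and
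$$
\partial_s(A+B)=B(M+w)+Aw\tanh(sw)-s>0 .
$$
There is thus a unique root $s(w)\in I$, and it is continuously differentiable in $w$.

For $0\le w\le w_0$, write $s_\pm=s(\pm w)$, $y_\pm=y(s_\pm,w)$ and $B_\pm=1-A(s_\pm,w)$. Given that $\partial_w(A+B)=s\{B+A\tanh(sw)\}$, implicit differentiation yields
$$
-s'(\pm w)=\frac{s_\pm(1\pm y_\pm)}{D_\pm},\qquad D_\pm=M\pm w+y_\pm w-\frac{s_\pm}{B_\pm}>0. \tag{B.2}
$$
In particular, $s(\cdot)$ is decreasing, so that $s_-\ge s_+$.

*Step 3: Reduction to an integral.* Fix $|w|\le w_0$ and set $B'(w)=e^{-s(w)(M+w)-s(w)^2/2-c}$. Then
$$
\alpha\varepsilon\Lambda\{s(w),M+w\}=B\{s(w),w\}+B'(w).
$$
By Lemma A1(ii), $\Psi\{s(w)/\rho,w\}\to1+B'(w)>1$ as $r\to0$. Proposition 1(i) thus applies with $z_1=s(w)/\rho$ once $r$ is small.

The map $s\mapsto\Lambda(s,M+w)$ increases on $[0,0.069]$, because $u\tanh(su)\ge s$ there for $u=M+w>300$. Another use of Lemma A1(ii) therefore gives
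$$
\liminf_{r\to0}\ell(w)\ge1-B\{s(w),w\}-B'(w)=A\{s(w),w\}-B'(w).
$$
Furthermore, $B'(w)\le e^{-1.9c}\le0.001\alpha\varepsilon$. Two applications of Fatou's lemma show that
$$
\liminf_{r\to0}\liminf_{d\to\infty}\mathrm{FDR}\ge\alpha(1-\varepsilon)Q-0.001\alpha\varepsilon, \tag{B.3}
$$
where
$$
Q=\int_{-w_0}^{w_0}\Lambda\{s(w),w\}\varphi(w)\,\mathrm dw .
$$

The derivative of $[\Phi\{w-s(w)\}+\Phi\{w+s(w)\}]/2$ equals
$$
\left[\Lambda\{s(w),w\}-s'(w)\sinh\{s(w)w\}e^{-s(w)^2/2}\right]\varphi(w).
$$
Integrating this identity and using (B.2), we obtain
$$
Q\ge1-2\bar\Phi(w_0-0.069)+\int_0^{w_0}(J_--J_+)\varphi(w)\,\mathrm dw, \tag{B.4}
$$
where
$$
J_\pm=\frac{h(s_\pm)(1\pm y_\pm)}{D_\pm},\qquad h(s)=s\sinh(sw)e^{-s^2/2}.
$$

*Step 4: Comparison of $J_-$ and $J_+$.* Fix $w\in(0,w_0]$ and set $\Delta=\log(s_-/s_+)$. We bound the three factors of $J_-/J_+$ in turn.

(a) The equation $B=1-A$ reads $s_\pm(M\pm w)=c+\log B_\pm+s_\pm^2/2$. By (B.1), $\partial_s\log(1-A)\ge-0.058w$ on $I$. Hence
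$$
s_+(M+w)-s_-(M-w)\le0.058w(s_--s_+)\le0.058ws_-\Delta .
$$
Divide by $s_-(M-w)$ and use $\log x\le x-1$. This gives
$$
\frac{2w}M-\Delta\le\log\frac{M+w}{M-w}-\Delta\le\frac{0.058}{44}\,\Delta,
$$
so that $\Delta\ge1.997w/M$. As $\mathrm d\log h/\mathrm d\log s\ge2-s^2\ge1.995$,
$$
\log\{h(s_-)/h(s_+)\}\ge3.98\,w/M .
$$

(b) The map $s\mapsto s/\{1-A(s,w)\}$ increases on $I$, since its logarithmic derivative is at least $1/s-s$. Thus $D_+-D_-\ge1.942w$. Also, $(D_++D_-)/2\le M+0.058w\le1.0013M$. Therefore,
$$
\log(D_+/D_-)\ge\frac{2(D_+-D_-)}{D_++D_-}\ge1.93\,w/M .
$$

(c) By (B.1) and the inequality $\log\{(1+y)/(1-y)\}\le2y/(1-y^2)$,
$$
\log\{(1-y_-)/(1+y_+)\}\ge-5.24\,w/M .
$$

Adding these bounds gives $\log(J_-/J_+)\ge0.67w/M$. Moreover, $D_+\le(1+y_+)(M+w)$, so that
$$
J_+\ge\frac{s_+^2we^{-s_+^2/2}}{M+w}\ge0.00399\,\frac wM .
$$
Because $\int_0^{w_0}w^2\varphi(w)\,\mathrm dw\ge0.499$, the integral in (B.4) is at least
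$$
\frac{0.67\times0.00399\times0.499}{225c^2}\ge\frac{5.92\times10^{-6}}{c^2}.
$$

*Step 5: Conclusion.* The quantities $c^2\varepsilon$ and $\varepsilon^{-1}e^{-(c/3-0.069)^2/2}$ decrease in $c$. At $\alpha=0.1$, they are at most $4.587\times10^{-6}$ and $0.002$, respectively. As $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, (B.4) gives $Q\ge1+1.29\varepsilon-0.002\varepsilon$. The right-hand side of (B.3) is then at least $\alpha(1+0.28\varepsilon)$, which proves the theorem. ∎

### B.2. Proof of the lower bound in Theorem 2

Recall that $L=\sqrt{2\log(1/\alpha)}$. Set $v=r(3+r)$, so that $v+\sigma^2=(1+r)^2$. Fix $\eta\in(0,1)$ and $\delta>0$ with $(1+2\delta)\theta<1-\delta$. All estimates below are as $\alpha\to0$, and implied constants depend only on $r$, $\delta$ and $\eta$.

For each integer $j$ with $(1+\delta)\sqrt v\,L\le j\le4L$, take a cluster with mean $j$ and proportion
$$
\pi_j=\alpha^{-1}e^{-j^2/(2v)} .
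$$
These proportions sum to $O(L\alpha^{2\delta})$. The null cluster thus has proportion $\pi_0\to1$.

Consider $w=-x$, where $(1+2\delta)\theta L\le x\le(1-\delta)L$, and set $z_0=x/\rho$. The following estimates are uniform in $x$. For $0\le z\le z_0+1$, write $b=z+\rho x$ and
$$
q(z)=\frac{z^2}2-\frac{b^2}{2(1+r)^2}=\frac{r(z-z_0)\{(2+r)z+\rho x\}}{2(1+r)^2}.
$$

*No crossing occurs before $z_0-\eta$.* Every nonzero mean $j$ exceeds $\rho x$. Hence
$$
\Pr(|j-\rho x+\sigma Z_1|\ge z)\le2e^{-(b-j)_+^2/(2\sigma^2)} .
$$
Furthermore, $j^2/v+(b-j)_+^2/\sigma^2\ge b^2/(1+r)^2$ and $1/\bar\Phi(z)=O(Le^{z^2/2})$. The non-null clusters therefore contribute $O(L^2e^{q(z)})$ to $\Psi(z,w)$.

For $z\le z_0-\eta$, $q(z)$ is at most a negative multiple of $L$. In addition, $\Psi_0\le\alpha e^{x^2/2}/\sigma\to0$ by Lemma A1(i). Thus $\sup_{z\le z_0-\eta}\Psi(z,w)\to0$.

*A crossing has occurred by $z_0+\eta$.* Take $z=z_0+\eta$. The quadratic $j^2/v+(b-j)^2/\sigma^2$ attains its minimum $b^2/(1+r)^2$ at
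$$
j^*=\frac{vb}{(1+r)^2}=\frac{\sqrt v\,x}{\theta}+O(1).
$$
This point lies between $(1+2\delta)\sqrt v\,L-O(1)$ and $3L+O(1)$. The integer nearest to $j^*$ is thus one of the cluster means, and at this integer the quadratic exceeds its minimum by $O(1)$.

By Mills' ratio, this cluster alone contributes at least a positive multiple of $L^{-1}e^{q(z)}$ to $\Psi$. Since $q(z)$ is now at least a positive multiple of $L$, $\Psi(z_0+\eta,w)\to\infty$.

*The resulting FDR.* For $z=z_0+u$ with $|u|\le\eta$, Mills' ratio gives
$$
\lambda(z,-\rho x)\ge\frac{\bar\Phi(\sigma z_0+u/\sigma)}{2\bar\Phi(z_0+u)}=\frac{1+o(1)}{2\sigma}\exp\left(\frac{x^2}2-\frac{ru^2}{2\sigma^2}\right).
$$
Apply Proposition 1(ii) and integrate over $x$. One obtains
$$
\mathrm{FDR}^*(\alpha,r)\ge\{1+o(1)\}\,\alpha L\,\frac{1-\delta-(1+2\delta)\theta}{2\sigma\sqrt{2\pi}}\,e^{-r\eta^2/(2\sigma^2)} .
$$
The lower bound follows upon letting $\delta,\eta\to0$. ∎

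### B.3. Proof of the upper bound in Theorem 2

Take any sequence of levels $\alpha\to0$, with arbitrary dimensions $d$ and means $\boldsymbol\mu$ depending on $\alpha$. It suffices to show that along some subsequence,
$$
\limsup\frac{\mathrm{FDR}}{\alpha L}\le\frac{1-\theta}{2\sigma\sqrt{2\pi}}. \tag{B.5}
$$
We may assume that $\mu_1=0$, since the FDR vanishes when no hypothesis is true.

*Step 1: Leaving one statistic out.* Let $R^+$ be the number of rejections when $p_1$ is replaced by $0$. Set $T=\alpha R^+/d=2\bar\Phi(\xi)$. As is well known [3], the first hypothesis is rejected if and only if $p_1\le T$, and in that case $R=R^+$.

Given $W$, the variables $p_1$ and $T$ are independent. Exchangeability of the null cluster thus gives
$$
\mathrm E(\mathrm{FDP}\mid W)\le\alpha\,\mathrm E\{\lambda(\xi,\rho W)\mid W\}.
$$
Let $f(z,w)=\varphi(w)\lambda(z,\rho w)$. Because $\Pr(|W|>L)\le\alpha$,
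$$
\frac{\mathrm{FDR}}{\alpha L}\le\frac1L+\int_{-1}^1\mathrm E\{f(\xi,Lw)\mid W=Lw\}\,\mathrm dw. \tag{B.6}
$$

By Lemma A1(i), $f\le1/(\sigma\sqrt{2\pi})$. For fixed $w\ne0$, write $z_w=|w|/\rho$. In Lemma A1(i), the sign of $X$ is opposite to that of $w$ with probability $1/2$, and the integrand is then at most $\varphi_\sigma(Lw)$. Together with (A.2), this shows that for every $\delta>0$,
$$
\sup_zf(z,Lw)\le\frac{1+o(1)}{2\sigma\sqrt{2\pi}},\qquad \sup_{|z/L-z_w|>\delta}f(z,Lw)\to0. \tag{B.7}
$$

*Step 2: Merging the means into clusters.* Set $\bar z=1/\rho+1$. Truncate the means at $\pm(\bar z+1)L$ and round them to the nearest integer. This creates $O(L)$ nonempty clusters, indexed by their rounded means $j$, with proportions $\pi_j$. Let
$$
\mathcal C_\alpha=\left\{\left(j/L,\ \min(-L^{-2}\log\pi_j,\bar z^2)\right):\pi_j>0\right\}.
$$
Define $\zeta_\alpha$ by $2\bar\Phi(L\zeta_\alpha)=\alpha/d$, and note that $\xi\le L\zeta_\alpha$. Pass to a subsequence along which $\mathcal C_\alpha$ converges in Hausdorff distance to a compact set $\mathcal C$, and $\zeta_\alpha\to\zeta\in[0,\infty]$.

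For $(\nu,\kappa)\in\mathcal C$, one has $\kappa\ge0$. Define
$$
e_{\nu,\kappa}(z,w)=\frac{z^2-1}2-\kappa-\frac{(z-|\nu+\rho w|)_+^2}{2\sigma^2},\qquad \Gamma=\max_{(\nu,\kappa)\in\mathcal C}e_{\nu,\kappa}.
$$
The function $\Gamma$ is continuous.

Let $\Psi(z,w)=(\alpha/d)\sum_i\lambda(z,\mu_i+\rho w)$, computed with the original means. Uniformly in $a$,
$$
\log\Pr(|a+\sigma Z_1|\ge z)=-\frac{(z-|a|)_+^2}{2\sigma^2}+O\{\log(2+z)\}.
$$
For $z\le\bar zL$ and $|w|\le L$, truncation and rounding change this logarithm by $O(L)$. A sum of $O(L)$ positive terms differs from its largest term by a factor $O(L)$. Finally, a cluster affected by the cap $\bar z^2$ has exponent below $-1/2$, with or without the cap. Hence, uniformly on $[0,\bar z]\times[-1,1]$,
$$
\max\{L^{-2}\log\Psi(Lz,Lw),-1/2\}\to\max\{\Gamma(z,w),-1/2\}. \tag{B.8}
$$

*Step 3: Locating the threshold.* Let $\mathcal A$ be the set of $w$ with $0<|w|<1$ such that
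$$
\Gamma(z_w,w)=0\quad\text{and}\quad\Gamma(z,w)\le0\ \text{ for all }z\in[0,z_w].
$$
We claim that the integrand in (B.6) tends to $0$ whenever $0<|w|<1$, $w\notin\mathcal A$ and $z_w\ne\zeta$. By (B.7), it is enough to find $\delta>0$ such that, given $W=Lw$,
$$
\Pr(|\xi/L-z_w|\le\delta)\to0 .
$$

This is immediate if $z_w>\zeta$, so suppose that $z_w<\zeta$. Let $N(t)$ be the number of indices $i\ge2$ with $p_i\le t$. For $t=2\bar\Phi(Lz)$, $N(t)$ is a sum of conditionally independent indicators, and its conditional mean lies within $1$ below $(dt/\alpha)\Psi(Lz,Lw)$. Also, $dt/\alpha\to\infty$ uniformly in $z\le z_w+\delta$, provided that $z_w+\delta<\zeta$. By continuity of $\Gamma$, one of the following two cases occurs.

*Case I: $\Gamma(z,w)>0$ for some $z<z_w$.* Take $t=2\bar\Phi(Lz)$. By (B.8) and Chebyshev's inequality, $N(t)\ge dt/\alpha$ with probability tending to $1$. On this event, $T\ge t$, that is, $\xi/L\le z$. Any $\delta<z_w-z$ will do.

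*Case II: $\Gamma(z_w,w)<0$.* By (B.8), there exist small $\delta,\gamma>0$ such that eventually $\Psi(Lz,Lw)\le e^{-\gamma L^2}$ whenever $|z-z_w|\le\delta$. Cover the corresponding range of values of $T$ by $O(L^2)$ intervals $[t/2,t]$, with each $t$ in that range.

Since $N(T)=dT/\alpha-1$, the event $T\in[t/2,t]$ eventually implies $N(t)\ge dt/(4\alpha)$. By Markov's inequality, its probability is at most $4e^{-\gamma L^2}$. A union bound completes the proof of the claim.

Let $|\mathcal A|$ be the Lebesgue measure of $\mathcal A$. The claim, (B.6), (B.7) and Fatou's lemma for bounded sequences yield
$$
\limsup\frac{\mathrm{FDR}}{\alpha L}\le\frac{|\mathcal A|}{2\sigma\sqrt{2\pi}} .
$$

*Step 4: The measure of $\mathcal A$.* All but countably many points of $\mathcal A$ are limits of points of $\mathcal A$ from both sides. Let $w$ be such a point, and suppose first that $w=-x<0$. Write $z=x/\rho$, and choose $(\nu,\kappa)\in\mathcal C$ with $e_{\nu,\kappa}(z,-x)=0$.

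One has $\nu\ne\rho x$, for otherwise $e_{\nu,\kappa}(z,-x)\le(z^2-1)/2-z^2/(2\sigma^2)<0$. The function $\psi(u)=e_{\nu,\kappa}(u/\rho,-u)$ is thus differentiable at $x$. It vanishes there, and it is nonpositive at every $u>0$ with $-u\in\mathcal A$. Therefore $\psi'(x)=0$.

With $g=(z-|\nu-\rho x|)_+<z$, this equation reads
$$
z=\frac{g\{1+r\operatorname{sign}(\nu-\rho x)\}}{\sigma^2}.
$$
A negative sign would give $z=g$, which is impossible. Hence $\nu>\rho x$ and $g=\sigma^2z/(1+r)>0$. As $\kappa\ge0$,
$$
0\le z^2-1-\frac{\sigma^2z^2}{(1+r)^2}=\frac{x^2}{\theta^2}-1,
$$
so that $x\ge\theta$.

Next, let $u\in[x,1)$. Then $|\nu+\rho u|>\nu-\rho x$. Because $g>0$, it follows that $e_{\nu,\kappa}(z,u)>0$. As $z\le z_u$, we conclude that $u\notin\mathcal A$.

The same argument applies, with signs reversed, when $w>0$. If $-x<0$ and $u>0$ were both two-sided limit points in $\mathcal A$, we would thus have $u<x$ and $x<u$. Apart from a countable set, $\mathcal A$ is therefore contained in one of the intervals $(-1,-\theta]$ and $[\theta,1)$. This gives $|\mathcal A|\le1-\theta$ and proves (B.5). ∎

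### B.4. Proof of Corollary 1

Statements (i) and (ii) follow from Theorems 1 and 2 with $r=n/(n+n_0)$.

For (iii), fix $\alpha$, $d$, the ratio $n_0/n$ and the standardized means of an example with $\mathrm{FDR}>\alpha$, and let $n\to\infty$. The pooled variance is consistent, so the $p$-values of the $t$ tests converge jointly in distribution to those of model (1). The FDP is a bounded function of the $p$-values, and it is continuous unless some $p_i$ equals some $\alpha j/d$. This event has probability zero in the limit. The FDR therefore converges, and the strict inequality holds for large $n$. ∎
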